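# Proportional Response Dynamics under Full Asynchrony: Convergence in Markets with Unbounded Message Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study proportional response dynamics (PRD) in linear Fisher markets when an adversary controls the delay of every message. Each buyer revises its bids once it has learned what its previous bids bought. No bound is placed on the delays or on the relative speeds of the buyers. We show that damped PRD converges to a competitive equilibrium under every such schedule, with step sizes that do not depend on the schedule. The proof needs no contraction or diagonal dominance, and it extends to every game on simplices with a smooth concave potential. We also give a bidding rule that reaches a $\delta$-approximate equilibrium in $\tilde O(\delta^{-2})$ asynchronous rounds. Finally, no fixed amount of damping works in all markets, and undamped PRD can take exponential time even when no message is delayed.

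## 1 Introduction

An equilibrium predicts the behavior of a market only if the traders can find it. Real traders have no common clock. They act at different speeds, on prices that may have changed since they were quoted, and their orders take time to arrive. A theory of market dynamics should say whether equilibrium survives these frictions.

For proportional response dynamics (PRD) in linear Fisher markets, two levels of this question are understood. Synchronous updates converge at rate $O(1/t)$ [5, 25]. Kolumbus, Levy and Nisan [16] proved convergence under *activation asynchrony*: an adversary decides who updates at each step, everyone updates at least once in $T$ steps, and all information is current. Their main open problem is whether convergence survives arbitrary message delays. They also ask for the speed of convergence, a question raised earlier in [8]. We address both problems.

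**Fisher Markets with Linear Utilities:** There are $n$ buyers and $m$ divisible goods in unit supply. Buyer $i$ has budget $B_i$ and utility $\sum_j a_{ij}x_{ij}$, and splits its budget into bids $b_{ij}$. Good $j$ has price $p_j=\sum_i b_{ij}$, and buyer $i$ receives the share $x_{ij}=b_{ij}/p_j$. The bids are an equilibrium if every buyer bids only on goods that maximize its bang-per-buck $a_{ij}/p_j$.

**Full Asynchrony:** The seller of each good stores the latest bid it has received from each buyer. At some moment after a bid arrives, the seller sends the buyer a *receipt* showing its share $x_{ij}$ at that moment. A buyer that holds receipts for all its current bids revises the bids and sends them out. Every bid and every receipt travels separately, for a finite time chosen by the adversary.

A buyer thus waits for its own messages, but never for another buyer. While one bid is in transit, the rest of the market may perform any number of revisions.

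**Damped Proportional Response:** In its $k$-th revision, buyer $i$ uses a step size $\eta=\eta_{i,k}\in(0,1]$ and bids
$$b'_{ij}=B_i\,\frac{b_{ij}^{1-\eta}(a_{ij}x_{ij})^{\eta}}{\sum_\ell b_{i\ell}^{1-\eta}(a_{i\ell}x_{i\ell})^{\eta}}.\tag{1}$$
The case $\eta=1$ is ordinary PRD.

**Theorem 1.** *For every linear Fisher market and all positive initial bids there is an $\eta_0>0$ with the following property. If the step sizes of each buyer have infinite sum and are eventually at most $\eta_0$, then under full asynchrony damped PRD approaches the set of equilibrium bid profiles, and the prices converge to the equilibrium prices.*

So a small constant step works for all schedules at once, and $\eta_{i,k}=1/\sqrt k$ works for all schedules in all markets. The buyers need no timestamps and no estimate of the delays. The theorem is a case of a general result, stated formally in Section 4.

**Theorem 2.** *In every game on a product of simplices with a smooth concave potential, exponential weights with step sizes $1/k$ approach the maximizers of the potential under full asynchrony. The same holds for projected gradient ascent.*

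These theorems give no rate. For a prescribed accuracy we obtain one from a related rule. Time is measured in *rounds*, which are intervals in which every buyer completes at least one revision. Let $a_{\min}$ and $B_{\min}$ be the smallest positive value and the smallest budget, normalized as in Section 2.

**Theorem 3.** *For every $\delta\in(0,1)$ there is a local bidding rule with the following guarantee under full asynchrony, starting from uniform bids. After*
$$O\!\left(\delta^{-2}\log^5\frac{2m}{\delta\,a_{\min}B_{\min}}\right)$$
*rounds, and at all later times, the buyers' latest fully delivered bids achieve an $e^{-\delta}$ fraction of the optimal Nash social welfare. Their prices are within $\sqrt{2\delta}$ of the equilibrium prices in $\ell_1$.*

The next theorem shows that PRD has to be modified to obtain these results.

**Theorem 4.**

*(a) For every $\eta\in(0,1]$ there is a market with two goods and $O(1/\eta)$ buyers in which PRD with constant step $\eta$ fails to converge under full asynchrony.*

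*(b) For every $N\ge2$ there is a market with $2N+1$ buyers and $N+1$ goods, and an activation schedule with $T=32N(N+1)$ and no delays, in which some price under ordinary PRD has relative error at least $1/(12(N+1))$ throughout the first $2^N$ steps. The normalized budgets, positive values and initial bids are all at least $1/\mathrm{poly}(N)$.*

Part (b) shows that the convergence proved in [16] admits no bound polynomial in the size of the market, $T$ and the inverse accuracy. Receipts also matter: if buyers keep revising against unchanged copies of each other's bids, then no step sizes with infinite sum ensure convergence (Proposition 1).

Our technique replaces the usual accounting for delays. The standard argument bounds the error of a stale observation by adding up the steps taken since it was made, and so loses a factor equal to the delay. We show instead that *moving the prices has a cost, however many steps are used*. Over any interval, the change in prices is bounded in terms of the gains that the buyers expected from their moves and the errors in their observations (Lemma 1). With small steps, the harm done by a late bid can then be charged to the progress made while it was in transit.

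Section 2 sets up the model and Section 3 presents the key lemma. Section 4 derives Theorems 1 and 2, Section 5 treats Theorem 3, and Section 6 treats the negative results. Section 7 concludes. Complete proofs appear in the appendices.

### 1.1 Further Related Work

PRD was introduced for bandwidth exchange in [23] and analyzed for Fisher markets in [25]. Birnbaum, Devanur and Xiao [5] identified it as mirror descent on Shmyrev's program [21], whose objective is the potential used here and in [16]. Damped versions and potentials for CES utilities appear in [8], and synchronous convergence for gross substitutes is proved in [9]. Asynchronous price dynamics are studied in [7, 10, 11], under bounded elasticity or contraction assumptions that exclude linear utilities.

The classical theory of asynchronous iterations has two regimes [4, 6]. Arbitrary delays are tolerated under monotonicity or contraction in a maximum norm; see [1] for a recent use in auction markets. For general convex objectives the delays are bounded, and the step size shrinks with the bound. Later work on coordinate descent chooses steps from measured delays, with random or essentially cyclic blocks [22, 24]. Work on potential games and routing ties the steps to a bound on the delays or their growth [12, 13]. A synchronizer [2] removes all of these issues, but makes everyone wait for the slowest participant.

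The observation that one outstanding update per worker can replace a delay bound is due to [15, 18], for stochastic gradient descent. There each worker updates the whole vector, so fast workers can do the work of slow ones. In a market each buyer controls its own block, and the slowest buyer is indispensable. We know of no earlier convergence theorem for such block dynamics on general smooth convex objectives that restricts neither delays nor relative speeds.

Lemma 1 is related in spirit to a theorem of Kirchheim, Kopecká and Müller [14]: an orbit of orthogonal projections onto finitely many lines has small diameter if its squared steps have small sum. The rule in Theorem 3 borrows the ideas of bounded multiplicative steps and inertia from Awerbuch and Khandekar [3].

## 2 Model and Preliminaries

**The Fisher market:** We normalize $\sum_iB_i=1$ and $\sum_ja_{ij}=1$, and assume that every good is valued by someone. Bids are placed only on pairs with $a_{ij}>0$, and the initial bids on these pairs are positive. Put $\varphi(p)=p(1-\ln p)$ and
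$$\Phi(b)=\sum_{ij}b_{ij}\ln a_{ij}+\sum_j\varphi(p_j),\qquad\text{so that}\qquad \frac{\partial\Phi}{\partial b_{ij}}=\ln\frac{a_{ij}}{p_j}.$$
The equilibria are the budget-feasible maximizers of $\Phi$, and they all have the same prices $p^*$ [5, 21]. Write $\Phi^*$ for the maximum. A receipt reveals this partial derivative, since $a_{ij}x_{ij}/b_{ij}=a_{ij}/p_j$.

**Concave potential games:** More generally, let a finite set $E$ of coordinates be partitioned into sets $E_i$. Player $i$ divides a budget $B_i>0$ among the coordinates in $E_i$, and its marginal payoffs are the partial derivatives of a potential $\Phi$. We call the game *smooth and concave* if $\Phi:\mathbb R^E\to\mathbb R$ is concave with a Lipschitz gradient. We call it *aggregative* if, in addition,
$$\Phi(b)=\langle c,b\rangle+\psi(Ab)$$
for a matrix $A$ and a strongly concave $\psi$ with a Lipschitz gradient. This is the class of objectives familiar from Luo and Tseng [17].

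**Schedules:** Time counts deliveries of bids. Let $b^t$ be the *posted* profile after $t$ deliveries, and let $g^t=\nabla\Phi(b^t)$. The profile $b^0$ is feasible and positive. Step $t$ overwrites one coordinate $e(t)$ with its value in a revision.

**Definition 1 (Full asynchrony).** Revision $k$ of player $i$ is computed from observations $\tilde g_e=g_e^{o_e}$, one for each $e\in E_i$. The adversary chooses all observation and delivery times, subject to two conditions.

1. The time $o_e$ is no earlier than the delivery of coordinate $e$ of revision $k-1$. (For $k=1$, any $o_e\ge0$ is allowed.)
2. Each coordinate of revision $k$ is delivered strictly after all the times $o_e$.

A player is *live* if it completes infinitely many revisions. All players are live unless we say otherwise.

Activation asynchrony is the special case in which the activated players observe the same profile and their bids are then delivered. In general, a player's posted bids need not sum to its budget while a revision is partly delivered.

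**Exponential weights:** A revision with step $\eta\in(0,1]$ sets
$$b'_e=b_e\exp\big(\eta(\tilde g_e-\lambda)\big),\tag{2}$$
where $\lambda$ makes the new bids sum to $B_i$. In a Fisher market, (2) is exactly (1).

**Notation for a delivery:** For delivery $t$, let $\Delta_t$ be the change in coordinate $e(t)$. Let $o(t)$ be the observation time for that coordinate, and let $\eta_t,\lambda_t$ be the step size and multiplier of the revision. Let $\pi(t)$ be the time of the previous delivery to $e(t)$, or $0$ if there was none. Thus $\pi(t)\le o(t)<t$. Define the *margin*, the *expected gain* and the *staleness* by
$$r_t=g^{o(t)}_{e(t)}-\lambda_t,\qquad d_t=\Delta_tr_t\ge0,\qquad w_t=\big|g^{t-1}_{e(t)}-g^{o(t)}_{e(t)}\big|.$$

## 3 The Cost of Moving Prices

Define the *cost* of the interval $(s,t]$ as
$$\kappa(s,t)=\sum_{s<v\le t}\big(d_v+\eta_vw_v^2\big).$$
The cost is quadratic in the margins. One might therefore fear that many moves by nearly indifferent buyers could carry the prices a long way at no cost. The next lemma limits this effect. Throughout, $\|\cdot\|$ is the maximum norm.

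**Lemma 1.** *For every smooth concave potential game there are constants $C$ and $\theta\in(0,1/2]$ such that, for every schedule, all step sizes in $(0,1]$ and all $s\le t$,*
$$\|g^t-g^s\|\le C\,\kappa(s,t)^\theta .$$
*For aggregative games one can take $\theta=1/2$.*

The proof looks at the differences between a player's marginal payoffs at time $s$. There are finitely many, so we can find scales $\gamma\ll\Gamma$ such that each difference is either at most $\gamma$ or more than $\Gamma$. Until the gradient has moved by a constant fraction of $\Gamma$, transfers across large differences have large margins, and the cost pays for them. Transfers across small differences are almost free. However, the potential is nearly flat along them at $b^s$, and concavity then prevents them from moving the gradient that far.

## 4 Convergence under Full Asynchrony

**Theorem 2 (formal statement).** *Consider exponential weights in a smooth concave potential game, with $\sum_k\eta_{i,k}=\infty$ for every live player. Suppose that one of the following holds.*

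*(a) For every live player and every $\alpha>0$, $\sum_k\eta_{i,k}^{1+\alpha}<\infty$.*

*(b) The game is aggregative, and the step sizes of each live player are eventually at most a constant $\eta_0>0$ that depends only on the game.*

*Then $g^t$ converges to a vector $g^\infty$. Each live player's bids tend to zero on the coordinates that do not maximize $g^\infty$ within $E_i$. If all players are live, $b^t$ approaches the set of feasible maximizers of $\Phi$. The same statements hold for projected gradient ascent.*

In particular, players that stop forever do not prevent the others from converging.

**Proof idea:** Lemma 1 bounds the staleness of delivery $t$ by the cost of $(\pi(t),t]$. For a fixed coordinate these intervals are disjoint, so each moment is charged at most $|E|$ times, whatever the delays. With small steps, the total harm from staleness is then a small fraction of the total cost, up to an additive constant. Since the potential is bounded, the total cost is finite. A second use of Lemma 1 shows that the gradients form a Cauchy sequence.

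The Fisher potential is not smooth at zero prices. The following lemma keeps the dynamics away from them, and Theorem 1 then follows from case (b).

**Lemma 2.** *Let $\beta=\min\{a_{ij}B_i:a_{ij}>0\}$. Under rule (1), for every schedule and all step sizes in $(0,1]$, all prices stay between $\beta\min\{\beta,\min_jp_j^0\}$ and $1$.*

**Corollary 1.** *Theorem 1 also holds for CES utilities $(\sum_ja_{ij}x_{ij}^{\rho_i})^{1/\rho_i}$ with $0<\rho_i\le1$, when $a_{ij}x_{ij}$ in (1) is replaced by $a_{ij}x_{ij}^{\rho_i}$.*

## 5 Speed of Convergence

For a prescribed accuracy, we can rule out almost free moves by design. Fix $\varepsilon\in(0,1/10]$, and put $\eta=\varepsilon/4$ and $f_i=\varepsilon B_i/m$.

**Definition 2 (Cautious response).** A buyer $i$ with bids $b_j\ge f_i$ computes $\tilde g_j=\ln(a_{ij}x_{ij}/b_j)$ from its receipts. It changes its bids by a vector $\Delta$ that maximizes $\sum_j(\tilde g_j\Delta_j-\varepsilon|\Delta_j|)$ subject to
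$$\sum_j\Delta_j=0,\qquad -\min\{\eta b_j,\;b_j-f_i\}\le\Delta_j\le\eta b_j .$$

The buyer shifts money toward better goods as if it paid a fee $\varepsilon$ for each change, and it keeps a small bid on every good that it values. The initial bids can be any feasible bids above these floors.

By linear programming duality there is a $\lambda$ such that each $\Delta_j$ maximizes $(\tilde g_j-\lambda)\Delta_j-\varepsilon|\Delta_j|$ over its own interval. We define margins and expected gains with this $\lambda$. Write
$$D(s,t)=\sum_{s<v\le t}d_v,\qquad \Lambda=\ln\frac{m}{\varepsilon\,a_{\min}B_{\min}} .$$

**Lemma 3.** *Under cautious response, $\Phi(b^t)-\Phi(b^s)\ge D(s,t)/2-\Lambda\varepsilon$ for all $s\le t$.*

**Lemma 4.** *There is an $H=O(\Lambda/\varepsilon)$ such that, if $(s,t]$ contains $H+2$ rounds, then*
$$\Phi^*-\Phi(b^s)\le4\Lambda\big(\varepsilon+D(s,t)/\varepsilon\big).$$

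Lemma 3 holds because the bid changes in transit to a good never exceed an $\eta$ fraction of its price. Lemma 4 uses the highest prices of the interval as a dual certificate. Together they show that the gap halves every $O(\Lambda^2/\varepsilon^2)$ rounds until it is $O(\Lambda\varepsilon)$.

## 6 Limits of Proportional Response

For Theorem 4(a), we use a ladder of buyers with slightly different indifference prices. They can carry the price across a wide range almost reversibly. The adversary holds back one buyer's bids until the price reaches the end of the range where they do the most harm. This restores the small loss from each sweep, so the sweeps continue forever.

For Theorem 4(b), money has to flow along a path of buyers. While it waits at one buyer, the adversary activates the next buyer often, which drives the bid needed there toward zero. The adversary then slows that buyer down. The waiting time doubles at each link.

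The last result concerns the model of [20], where players hold copies of each other's strategies and may act any number of times on the same copies.

**Proposition 1.** *Suppose that buyers compute prices from their own bids and delayed copies of the others' bids, without waiting for receipts. There is a market with three buyers and two goods in which, for any step sizes with infinite sum, damped PRD fails to converge under some schedule that activates everyone infinitely often and delivers every message.*

## 7 Conclusion

Arbitrary message delays do not prevent proportional response from reaching equilibrium, provided that buyers damp their updates and wait for their own receipts. Neither condition can be dropped. The mechanism is not specific to markets: it applies to all smooth concave potential games on simplices.

Our results leave a quantitative gap. The constant $\eta_0$ given by the proof can be extremely small, and Theorem 1 provides no rate. Theorem 3 is fast, but uses a different rule and an accuracy fixed in advance. We do not know whether one rule can converge exactly, at a polynomial rate, without any buyer waiting for another. Our arguments also rely on a potential, so exchange markets and general gross substitutes remain open.

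## References

[1] S. Afiouni and C. Kroer. Convergence of pacing dynamics in second-price auction markets. arXiv:2611.39388, 2026.

[2] B. Awerbuch. Complexity of network synchronization. *J. ACM*, 1985.

[3] B. Awerbuch and R. Khandekar. Greedy distributed optimization of multi-commodity flows. *PODC*, 2007.

[4] D. Bertsekas and J. Tsitsiklis. *Parallel and Distributed Computation: Numerical Methods*. Prentice Hall, 1989.

[5] B. Birnbaum, N. Devanur and L. Xiao. Distributed algorithms via gradient descent for Fisher markets. *EC*, 2011.

[6] D. Chazan and W. Miranker. Chaotic relaxation. *Linear Algebra Appl.*, 1969.

[7] Y. K. Cheung and R. Cole. Amortized analysis of asynchronous price dynamics. *ESA*, 2018.

[8] Y. K. Cheung, R. Cole and Y. Tao. Dynamics of distributed updating in Fisher markets. *EC*, 2018.

[9] Y. K. Cheung, R. Cole and Y. Tao. Proportional response dynamics in gross substitutes markets. arXiv:2506.02852, 2025.

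[10] R. Cole and L. Fleischer. Fast-converging tatonnement algorithms for one-time and ongoing market problems. *STOC*, 2008.

[11] K. Dvijotham, Y. Rabani and L. Schulman. Convergence of incentive-driven dynamics in Fisher markets. *Games Econ. Behav.*, 2022.

[12] S. Fischer and B. Vöcking. Adaptive routing with stale information. *PODC*, 2005.

[13] Y. Huang and J. Hu. On the convergence rates of a Nash equilibrium seeking algorithm in potential games with information delays. arXiv:2209.12078, 2022.

[14] B. Kirchheim, E. Kopecká and S. Müller. Do projections stay close together? *J. Math. Anal. Appl.*, 2009.

[15] A. Koloskova, S. Stich and M. Jaggi. Sharper convergence guarantees for asynchronous SGD for distributed and federated learning. *NeurIPS*, 2022.

[16] Y. Kolumbus, M. Levy and N. Nisan. Asynchronous proportional response dynamics: convergence in markets with adversarial scheduling. *NeurIPS*, 2023.

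[17] Z.-Q. Luo and P. Tseng. On the convergence of the coordinate descent method for convex differentiable minimization. *J. Optim. Theory Appl.*, 1992.

[18] K. Mishchenko, F. Bach, M. Even and B. Woodworth. Asynchronous SGD beats minibatch SGD under arbitrary delays. *NeurIPS*, 2022.

[19] Y. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.

[20] N. Nisan, M. Schapira and A. Zohar. Asynchronous best-reply dynamics. *WINE*, 2008.

[21] V. Shmyrev. An algorithm for finding equilibrium in the linear exchange model with fixed budgets. *J. Appl. Ind. Math.*, 2009.

[22] T. Sun, R. Hannah and W. Yin. Asynchronous coordinate descent under more realistic assumptions. *NeurIPS*, 2017.

[23] F. Wu and L. Zhang. Proportional response dynamics leads to market equilibrium. *STOC*, 2007.

[24] X. Wu, S. Magnússon, H. R. Feyzmahdavian and M. Johansson. Delay-adaptive step-sizes for asynchronous learning. *ICML*, 2022.

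[25] L. Zhang. Proportional response dynamics in the Fisher market. *Theoret. Comput. Sci.*, 2011.

# Appendices

A revision lies *inside* $(s,t]$ if all its observation times are at least $s$ and all its deliveries occur by time $t$. We use the following fact repeatedly.

**Boundary fact.** *Among a player's revisions that have a delivery in $(s,t]$, all but possibly the first two and the last lie inside $(s,t]$.*

Indeed, by Definition 1, all deliveries of revision $k$ precede all deliveries of revision $k+1$. If revision $k$ has a delivery after $s$, then all of revision $k+1$ is delivered after $s$, so all observations of revision $k+2$ are after $s$. If revision $k+1$ has a delivery by time $t$, then revision $k$ is complete by time $t$.

In particular, at most $3|E|$ deliveries in $(s,t]$ belong to revisions that do not lie inside it.

## A The Cost of Moving Prices

In Appendices A and B, the letter $C$ denotes constants that depend only on the game. Let $L>0$ be a Euclidean Lipschitz constant of $\nabla\Phi$. We use the standard inequalities [19, Theorem 2.1.5]
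$$\frac{\|\nabla\Phi(b')-\nabla\Phi(b)\|_2^2}{2L}\;\le\;\Phi(b)+\langle\nabla\Phi(b),b'-b\rangle-\Phi(b')\;\le\;\frac L2\|b'-b\|_2^2.\tag{3}$$

All posted profiles lie in the box $\prod_i[0,B_i]^{E_i}$. Let $G$ bound $\|\nabla\Phi\|$ on this box. The multiplier $\lambda$ in (2) lies between the smallest and largest observation, so $|\lambda_t|\le G$ and $|r_t|\le2G$. Hence $\Delta_t$ has the sign of $r_t$, and $|\Delta_t|\le c_0\eta_t|r_t|$ with $c_0=e^{2G}\max_iB_i$. It follows that
$$\Delta_t^2\le c_0\eta_td_t,\qquad |\Delta_t|w_t\le \tfrac14d_t+c_0\eta_tw_t^2.\tag{4}$$
Also, the changes in any one revision sum to zero.

**Proof (Lemma 1).** Put $h=\kappa(s,t)^{1/2}$. If $h=0$, then by (4) no bid changes. Since gradients are bounded, it suffices to treat $0<h\le h_0$ for a small constant $h_0$.

*Step 1: separating scales.* Let $J=|E|^2$ and $\gamma_0=h$. For $\ell=0,\dots,J$, put $\gamma_{\ell+1}=\gamma_\ell^{1/3}$ in the general case and $\gamma_{\ell+1}=K\gamma_\ell$ in the aggregative case. Here $K\ge2$ is a constant chosen in Step 4, and $h_0$ is chosen after $K$.

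There are at most $J$ differences $|g^s_e-g^s_{e'}|$ with $e,e'$ belonging to the same player. So one of the $J+1$ intervals $(\gamma_\ell,\gamma_{\ell+1}]$ contains none of them. Call it $(\gamma,\Gamma]$.

For small $h_0$ we have $\Gamma\ge2\gamma$. Therefore the relation $|g^s_e-g^s_{e'}|\le\gamma$ is an equivalence relation on each $E_i$. Values of $g^s$ in different classes of one player differ by more than $\Gamma$.

*Step 2: rounding the gradient.* We choose a vector $\hat g$ that is constant on each class and satisfies $\|\hat g-g^s\|\le C_1\gamma$. In the general case, take one value from each class.

In the aggregative case we require in addition that $\hat g-g^s\in R$, where $R$ is the range of $A^{\mathsf T}$. To see that this is possible, let $U$ be the subspace of vectors that are constant on classes. All gradients lie in $V=c+R$, and $g^s$ is within $\gamma$ of $U$.

Disjoint affine subspaces of $\mathbb R^E$ are at positive distance, and there are only finitely many possible subspaces $U$. So $V\cap U\neq\emptyset$ when $h_0$ is small. After translating a common point to the origin, the distances to $U$ and to $V\cap U$ are seminorms on $R$ with the same kernel. They are therefore equivalent. This gives $\hat g\in V\cap U$, with a constant $C_1$ that does not depend on $K$.

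By the choice of $K$ or $h_0$, we may assume $\Gamma\ge8C_1\gamma$.

Suppose, for a contradiction, that $\|g^u-g^s\|>\Gamma/8$ for some $u\in(s,t]$. Take the first such $u$, and put
$$\xi=\|g^u-g^s\|,\qquad \tau=\langle g^s-\hat g,\;b^u-b^s\rangle .$$
For $s\le v<u$ we have $\|g^v-g^s\|\le\Gamma/8$ and $\|g^v-\hat g\|\le\Gamma/4$.

In the general case, $\tau\le C\gamma$ because the box is bounded. In the aggregative case, let $z$ be the orthogonal projection of $b^u-b^s$ onto $R$. Since $A$ is injective on $R$, strong concavity gives
$$\|z\|_2^2\le C\langle g^s-g^u,b^u-b^s\rangle=C\langle g^s-g^u,z\rangle .$$
Hence $\|z\|_2\le C\xi$, and $\tau=\langle g^s-\hat g,z\rangle\le C\gamma\xi$.

*Step 3: accounting for the deliveries.* Apply the left inequality of (3) to $b^s$ and $b^u$, and the right inequality to each single delivery. This gives
$$\frac{\xi^2}{2L}\le\tau+\sum_{s<v\le u}\Delta_v\big(\hat g_{e(v)}-g^{v-1}_{e(v)}\big)+\frac L2\sum_{s<v\le u}\Delta_v^2.\tag{5}$$
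By (4), the last sum is at most $c_0h^2$. At most $3|E|$ deliveries belong to revisions that are not inside $(s,u]$. Each has $|\Delta_v|\le\sqrt{c_0}\,h$, so together they contribute at most $Ch\Gamma$ to the middle sum.

Now consider a revision inside $(s,u]$, and index its deliveries by their coordinates. Its observations satisfy $|\tilde g_e-g^s_e|\le\Gamma/8$ and $|\tilde g_e-\hat g_e|\le\Gamma/4$. Let $e_0$ be its coordinate with the smallest $|r_e|$. We claim that
$$|\hat g_e-\hat g_{e_0}|\le4|r_e|\qquad\text{for every coordinate } e \text{ of the revision.}$$
The left side is zero if $e$ is in the class of $e_0$. Otherwise $|\tilde g_e-\tilde g_{e_0}|>3\Gamma/4$, and so
$$|\hat g_e-\hat g_{e_0}|\le|\tilde g_e-\tilde g_{e_0}|+\tfrac12\Gamma\le\tfrac53|\tilde g_e-\tilde g_{e_0}|=\tfrac53|r_e-r_{e_0}|\le4|r_e| .$$

Since $\sum_e\Delta_e=0$, the claim gives $\sum_e\Delta_e\hat g_e\le4\sum_ed_e$. For the same reason, $\sum_e\Delta_e\tilde g_e=\sum_ed_e$. The contribution of this revision to the middle sum of (5) is therefore at most
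$$\sum_e\Delta_e(\hat g_e-\tilde g_e)+\sum_e|\Delta_e|w_e\le C\sum_e\big(d_e+\eta w_e^2\big),$$
where we used (4). All inside revisions together contribute at most $Ch^2$.

*Step 4: the contradiction.* Since $h\le\gamma\le\Gamma<8\xi$, we have shown
$$\xi^2\le C(\tau+h\Gamma+h^2)\le C(\tau+\gamma\xi),$$
with constants that do not depend on $K$.

In the aggregative case this gives $\xi\le C_2\gamma$. Choosing $K\ge8\max\{1,C_1,C_2\}$ contradicts $\xi>\Gamma/8$.

In the general case, $\xi\le2G$ gives $\Gamma^2/64<\xi^2\le C\gamma=C\Gamma^3$. This is impossible when $h_0$, and hence $\Gamma$, is small.

Thus $\|g^t-g^s\|\le\Gamma/8\le\gamma_{J+1}$. This last quantity is $h^{3^{-J-1}}$ in the general case and $K^{J+1}h$ in the aggregative case. ∎

## B Convergence under Full Asynchrony

**Proof (Theorem 2).** We may assume that there are infinitely many deliveries. Let $\alpha=2\theta$, so that $\alpha=1$ in case (b). Let $\eta_0\le1/(2Lc_0)$ be a constant, to be fixed below.

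In both cases there is a time $t_0$ after which all deliveries have $\eta_t\le\eta_0$. Players that are not live make only finitely many deliveries, so they do not affect this. For $t_1>t_0$, put
$$D=\sum_{t_0<t\le t_1}d_t,\qquad W=\sum_{t_0<t\le t_1}\eta_tw_t^2 .$$
Below, $C'$ denotes quantities that may depend on the step sizes but not on $t_1$.

*Bounding $W$.* At most $|E|$ deliveries after $t_0$ have $\pi(t)<t_0$, and each has $w_t\le2G$. For every other delivery, put $\kappa_t=\kappa(\pi(t),t)$. Lemma 1, applied to the times $o(t)$ and $t-1$, gives
$$\eta_tw_t^2\le C\eta_t\kappa_t^\alpha .$$
In case (b), this is at most $C\eta_0\kappa_t$. In case (a), the weighted AM–GM inequality gives
$$\eta_t\kappa_t^\alpha=\eta_t^{\alpha^2}\,\big(\eta_t^{1+\alpha}\big)^{1-\alpha}\kappa_t^\alpha\le\eta_0^{\alpha^2}\big(\eta_t^{1+\alpha}+\kappa_t\big),$$
and $\sum_t\eta_t^{1+\alpha}$ is finite.

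The intervals $(\pi(t),t]$ of one coordinate are disjoint, so $\sum_t\kappa_t\le|E|(D+W)$. In both cases, therefore,
$$W\le C'+C\eta_0^{\alpha^2}(D+W).\tag{6}$$

*Bounding $D$.* By (3), (4) and $\eta_0\le1/(2Lc_0)$, for $t>t_0$,
$$\Phi(b^t)-\Phi(b^{t-1})\ge\Delta_t\lambda_t+d_t-|\Delta_t|w_t-\tfrac L2\Delta_t^2\ge\Delta_t\lambda_t+\tfrac12d_t-c_0\eta_tw_t^2 .$$
Sum over $(t_0,t_1]$. The terms $\Delta_t\lambda_t$ cancel within every revision inside this interval, and at most $3|E|$ bounded terms remain. Since $\Phi$ is bounded on the box,
$$D\le C+2c_0W.\tag{7}$$

Together, (6) and (7) give $D+W\le C'+C\eta_0^{\alpha^2}(D+W)$. Fix $\eta_0$ so that the last coefficient is at most $1/2$. This choice depends only on the game. Then $D+W\le2C'$ for all $t_1$, so the total cost is finite.

*Convergence.* The cost of $(s,t]$ now tends to zero as $s\to\infty$, uniformly in $t$. By Lemma 1, $g^t$ is a Cauchy sequence. Let $g^\infty$ be its limit.

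The observation times of a live player tend to infinity, so its observations tend to $g^\infty$. Suppose that $e,e'\in E_i$ and $g^\infty_e<g^\infty_{e'}$. For some $\delta>0$ and all large $k$, revision $k$ lowers $\ln(b_e/b_{e'})$ by at least $\delta\eta_{i,k}$. The step sizes have infinite sum, so $b_e\to0$.

If all players are live, then $\Delta_t\to0$ by (4), so every limit point of $b^t$ is feasible. Such a point has gradient $g^\infty$, and each player bids only on its best coordinates. By concavity, the point maximizes $\Phi$. Compactness shows that $b^t$ approaches the set of maximizers.

*Projected gradient ascent.* This rule has $\Delta_e=\max\{\eta(\tilde g_e-\lambda),-b_e\}$, with $\lambda$ chosen so that the changes sum to zero. Again $\lambda$ lies between the extreme observations, $\Delta_er_e\ge0$, and $|\Delta_e|\le\eta|r_e|$. These are the only properties used in Lemma 1 and in proving that $g^t$ converges.

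Let $M$ be the set of maximizers of $g^\infty$ in $E_i$. Eventually the observations in $M$ exceed all the others by some fixed $2\delta>0$. Then either all margins in $M$ are at least $\delta$, or all margins outside $M$ are at most $-\delta$. In both cases, the total bid outside $M$ falls by at least the smaller of itself and $\delta\eta_{i,k}$. It therefore tends to zero. ∎

**Proof (Lemma 2).** Each posted bid is at most its owner's budget, so prices are at most $1$.

Consider a revision of buyer $i$ with observed prices $\tilde p_j$, and put $v_j=a_{ij}x_{ij}/b_{ij}=a_{ij}/\tilde p_j$. Each observed price includes the buyer's current bid, so $x_{ij}\le1$ and $\sum_jb_{ij}v_j\le1$. By Jensen's inequality,
$$\frac{b'_{ij}}{b_{ij}}=\frac{v_j^\eta}{\sum_\ell(b_{i\ell}/B_i)v_\ell^\eta}\ge(B_iv_j)^\eta\ge(\beta/\tilde p_j)^\eta.\tag{8}$$
So a bid decreases only if $\tilde p_j>\beta$, and it always retains at least a $\beta$ fraction of its value.

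Let $\beta'=\min\{\beta,\min_jp_j^0\}$. Fix $j$ and $t$, and let $s\le t$ be the last time with $p_j^s\ge\beta'$. A delivery in $(s,t]$ that lowers a bid on $j$ must use an observation made by time $s$. It is therefore that buyer's first delivery to $j$ after $s$. Hence $b^t_{ij}\ge\beta b^s_{ij}$ for every $i$, and $p_j^t\ge\beta\beta'$. ∎

**Proof (Theorem 1).** Outside $[\beta\beta',1]$, replace $\varphi$ by its second-order Taylor polynomial at the nearer endpoint. The new function has second derivative between $-1/(\beta\beta')$ and $-1$, so the resulting game is aggregative. By Lemma 2, damped PRD coincides with exponential weights in this game.

By Theorem 2(b), the prices converge. Every limit point of the bids is feasible and has prices in $[\beta\beta',1]$. At such a point, each buyer bids only on goods of maximal bang-per-buck, so it is an equilibrium. ∎

**Proof (Corollary 1).** Following [8], use the potential
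$$\Phi(b)=\sum_{ij}\frac{b_{ij}\ln a_{ij}+(1-\rho_i)\varphi(b_{ij})}{\rho_i}+\sum_j\varphi(p_j).$$
Put $v_j=a_{ij}x_{ij}^{\rho_i}/b_{ij}$. Then $\ln v_j=\rho_i\,\partial\Phi/\partial b_{ij}$, so the rule is exponential weights with step $\rho_i\eta$.

We still have $\sum_jb_{ij}v_j\le1$ and $v_j\ge a_{ij}/\tilde p_j$. So (8) and Lemma 2 hold unchanged. If $\rho_i<1$, then also $v_j\ge a_{ij}b_{ij}^{\rho_i-1}$. By (8), bids below $\beta^{1/(1-\rho_i)}$ do not decrease, so the bids of such a buyer stay bounded away from zero.

After modifying $\varphi$ as above, $\Phi$ is a linear function plus a smooth, strongly concave function of the prices and of these buyers' bids. Theorem 2(b) applies. Since $v_j$ is proportional to the buyer's marginal utility per unit of money, every limit point is an equilibrium. ∎

## C Speed of Convergence

Under cautious response, all prices lie in $[e^{-\Lambda},1]$ and $\|g^t\|\le\Lambda$. The choice of $\lambda$ gives the following properties.

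- Every delivery has $d_v\ge\varepsilon|\Delta_v|$.
- If $r_j>\varepsilon$, then $\Delta_j=\eta b_j$.
- If $r_j<-\varepsilon$, then $\Delta_j=-\min\{\eta b_j,b_j-f_i\}\le-\eta(b_j-f_i)$.
- If a revision changes any bid, it raises one and lowers another, so $|\lambda|\le\Lambda$.

For a fixed interval $(s,t]$, write $D=D(s,t)$ and $M=\sum_{s<v\le t}|\Delta_v|$. Then $M\le D/\varepsilon$.

**Proof (Lemma 3).** Consider a delivery $v$ to good $j$. By the mean value theorem, for some $\xi_v$ between $p_j^{v-1}$ and $p_j^v$,
$$\Phi(b^v)-\Phi(b^{v-1})=d_v+\Delta_v\lambda_v-\Delta_v\ln\big(\xi_v/p_j^{o(v)}\big).$$
We bound the sums of the last two terms.

For a delivery $u$ to good $j$, put $\ell_u=|\ln(p_j^u/p_j^{u-1})|$. Then $\ell_u\le2|\Delta_u|/p_j^{u-1}$. Also, $|\ln(\xi_v/p_j^{o(v)})|$ is at most the sum of $\ell_u$ over the deliveries $u\in(\pi(v),v]$ to the same good.

For a fixed $u$, each buyer $i$ has at most one delivery $v$ to that good with $\pi(v)<u\le v$. That delivery satisfies $|\Delta_v|\le\eta b_{ij}^{u-1}$. Exchanging the order of summation, the deliveries with $\pi(v)\ge s$ lose at most
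$$\sum_{s<u\le t}\ell_u\cdot\eta\,p_{j(u)}^{u-1}\le2\eta M\le D/2,$$
where $j(u)$ is the good of delivery $u$.

Each remaining delivery is the first to its coordinate after $s$. These have total size at most $\eta\sum_{ij}b^s_{ij}\le2\eta$, so they lose at most $2\eta\Lambda$.

Finally, the terms $\Delta_v\lambda_v$ cancel except in at most two partly delivered revisions per buyer. These lose at most $2\eta\Lambda\sum_iB_i=2\eta\Lambda$. Since $4\eta=\varepsilon$, the lemma follows. ∎

**Proof (Lemma 4).** Let $H_0=\ln(m/\varepsilon)/\ln(1+\eta)$ and $H=\lceil H_0+3/\eta\rceil$. Every buyer has at least $H$ consecutive revisions inside $(s,t]$.

Let $p_j^+$ and $p_j^-$ be the largest and smallest prices of good $j$ during $[s,t]$. Then $\sum_j(p_j^+-p_j^-)\le M$. Put $\mu_i=\max_j\ln(a_{ij}/p_j^+)$. The tangent inequality $\varphi(p)\le p_j^+-p\ln p_j^+$, applied at an equilibrium, gives
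$$\Phi^*\le\sum_iB_i\mu_i+\sum_jp_j^+\le\sum_iB_i\mu_i+\sum_jp_j^s+M.\tag{9}$$

Fix a buyer $i$, and call an inside revision *high* if $\lambda\ge\mu_i-\varepsilon$. Consider the bid on a good that attains $\mu_i$. A revision that is not high multiplies this bid by $1+\eta$. A high revision multiplies it by at least $1-\eta\ge(1+\eta)^{-2}$.

The bid stays between $f_i$ and $B_i$. So the number of revisions that are not high is at most $H_0$ plus twice the number of high ones. Hence at least $1/\eta$ revisions are high.

Let $D_i$ and $M_i$ be buyer $i$'s parts of $D$ and $M$. Some high revision has total expected gain at most $\eta D_i$. Let $b_j$ be the bids before it, and let $\tilde g_j$ be its observations. The coordinates with $r_j<-\varepsilon$ alone give
$$\eta D_i\ge\eta\sum_j(b_j-f_i)(\lambda-\tilde g_j-\varepsilon)\ge\eta\sum_j(b_j-f_i)(\mu_i-\tilde g_j-2\varepsilon).$$
We may sum over all $j$ here because the other coordinates add nonpositive terms to the middle expression. Using $mf_i=\varepsilon B_i$ and $|\mu_i-\tilde g_j|\le2\Lambda$, we obtain
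$$B_i\mu_i\le\sum_jb_j\tilde g_j+D_i+4\Lambda\varepsilon B_i .$$

Each $b_j$ is posted at some time in $[s,t]$, so $\sum_j|b_j-b_{ij}^s|\le M_i$. Also $\tilde g_j\le\ln(a_{ij}/p_j^-)$. Summing over the buyers,
$$\sum_iB_i\mu_i\le\sum_{ij}b^s_{ij}\ln\frac{a_{ij}}{p_j^s}+\sum_jp_j^s\ln\frac{p_j^s}{p_j^-}+\Lambda M+D+4\Lambda\varepsilon .$$
For $p\ge p'$ we have $p\ln(p/p')\le(p-p')(1+\ln(p/p'))$. So the second sum is at most $(1+\Lambda)M$. Substituting into (9) and using $\Lambda\ge2$,
$$\Phi^*-\Phi(b^s)\le(2\Lambda+2)M+D+4\Lambda\varepsilon\le4\Lambda(\varepsilon+D/\varepsilon).\qquad∎$$

**Proof (Theorem 3).** Let $\bar b^t$ consist of each buyer's latest fully delivered revision. This profile is feasible and $\|b^t-\bar b^t\|_1\le\eta$. So $|\Phi(b^t)-\Phi(\bar b^t)|\le\Lambda\varepsilon$.

Call $\Phi^*-\Phi(b^t)$ the *gap*. It is always at least $-\Lambda\varepsilon$. By concavity it is initially at most $2\Lambda$.

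Divide time into windows of $H+2$ rounds. Suppose that a window starts with gap at most $Y$, where $Y\ge16\Lambda\varepsilon$. Suppose also that $J$ consecutive windows, beginning with this one, all start with gap above $Y/2$. By Lemma 4, each has expected gain at least $\varepsilon Y/(16\Lambda)$. Applying Lemma 3 to their union gives
$$\frac{J\varepsilon Y}{32\Lambda}-\Lambda\varepsilon\le Y+\Lambda\varepsilon,$$
so $J\le36\Lambda/\varepsilon$.

After $O(\log(1/\varepsilon))$ halvings, and thus $O(\Lambda^3/\varepsilon^2)$ rounds, the gap is at most $16\Lambda\varepsilon$. By Lemma 3, $\Phi^*-\Phi(\bar b^t)\le18\Lambda\varepsilon$ from then on.

Take $\varepsilon$ to be a sufficiently small constant multiple of $\delta/\ln(2m/(\delta a_{\min}B_{\min}))$. Then $18\Lambda\varepsilon\le\delta$, and the number of rounds is as claimed.

It remains to interpret the gap, as in [5]. For a feasible $b$ with prices $p$ and utilities $u_i$,
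$$\Phi(b)=1+\sum_{ij}b_{ij}\ln\frac{a_{ij}}{p_j^*}-\mathrm{KL}(p\|p^*)\le\Phi^*-\mathrm{KL}(p\|p^*).$$
Pinsker's inequality gives the price bound. By Jensen's inequality, $\sum_iB_i\ln(u_i/B_i)\ge\Phi(b)-1$, with equality at an equilibrium. Equilibria maximize the Nash social welfare $\prod_iu_i^{B_i}$, so the welfare bound follows. ∎

## D Limits of Proportional Response

**Proof (Theorem 4(a)).** Put $N=\lceil4/\eta\rceil$, so that $4\le\eta N<5$. Let $\sigma>0$ be small, and put $P_k=\frac12+k\sigma$. Implied constants in this proof may depend on $\eta$ but not on $\sigma$.

There are $2N+1$ *ladder* buyers $k=-N,\dots,N$, each with budget $1/(4N+2)$ and values $(P_k,1-P_k)$. One *late* buyer has budget $1/2$ and equal values. Initially the ladder buyers split their budgets evenly, and the late buyer bids $\frac14-N\sigma$ on good 1. The price $P$ of good 1 thus starts at $P_{-N}$. Below, a buyer's "bid" means its bid on good 1.

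Each revision observes both prices at once, and its two bids are delivered consecutively. Put $z(P)=\ln(P/(1-P))$. A revision of ladder buyer $k$ adds $\eta(z(P_k)-z(P))$ to its log-odds $y=\ln(b_{k1}/b_{k2})$, where $P$ is the observed price. A revision of the late buyer adds $-\eta z(P)$.

With the other bids fixed,
$$0<\frac{dz}{dy}=\frac{b_{k1}b_{k2}}{B_k}\Big(\frac1{p_1}+\frac1{p_2}\Big)\le1 .$$
So repeated undelayed revisions by buyer $k$ move $P$ monotonically toward $P_k$ and converge to it, provided that some interior bid of $k$ achieves that price. To *settle* $k$ means to perform at least one such revision and to continue until $P$ is within a given tolerance of $P_k$. The $\ell$-th settling operation of the execution has tolerance $\sigma^22^{-\ell}$.

The adversary uses two kinds of cycles.

- A *plain* cycle settles $-N+1,\dots,N$ in that order, and then $N-1,\dots,-N$.
- A *kicked* cycle performs the same two sweeps. The late buyer observes just before each sweep, and its bids are delivered just after that sweep. The last ladder buyer of the sweep is then settled again.

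The adversary chooses a kicked cycle exactly when the bid of buyer $N$ exceeds its initial value.

We show by induction that every bid stays within $O(\sigma)$ of half its owner's budget. For small $\sigma$, this also shows that every settling operation is possible.

In each cycle, a ladder buyer with $|k|<N$ raises its bid by $\sigma$ and later lowers it by $\sigma$, up to tolerances. In a kicked cycle, the two revisions of the late buyer cancel in log-odds up to tolerances, because $z(P_{-N})=-z(P_N)$. Each tolerance enters a bounded number of these errors, and the tolerances sum to at most $\sigma^2$. So at the ends of cycles, all these bids are within $O(\sigma^2)$ of their initial values.

The late buyer's first delivery in a kicked cycle therefore raises $P$ by
$$\zeta=\tfrac18\,\eta\cdot4N\sigma\,(1+o(1))\in[1.9\sigma,\,2.6\sigma],$$
where $o(1)$ refers to $\sigma\to0$. The bid of buyer $N$ changes by $\sigma+O(\sigma^2)$ in a plain cycle. It changes by $\sigma-\zeta+O(\sigma^2)\in[-1.7\sigma,-0.8\sigma]$ in a kicked cycle. Hence it is within $2\sigma$ of its initial value at the end of every cycle, and both kinds of cycle occur infinitely often.

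Each cycle ends with $P=P_{-N}+O(\sigma^2)$, so the bid of buyer $-N$ is then within $3\sigma$ of its initial value. Within a cycle, each bid moves by $O(\sigma)$. This completes the induction.

Every buyer is live and every message is delivered. Yet $P$ comes within $\sigma^2$ of both $\frac12-N\sigma$ and $\frac12+N\sigma$ in every cycle. ∎

**Proof (Theorem 4(b)).** PRD is invariant under scaling all budgets, so we leave them unnormalized. Put $\delta=1/(N(N+1))$, so that $T=32/\delta$.

The goods are $0,\dots,N$. *Mover* $i\in\{1,\dots,N\}$ has budget $1$ and values only goods $i-1$ and $i$, equally. Each good $j$ also has a buyer that values only that good. Its budget is $2$ for $j=0$, is $1+j\delta$ for $0<j<N$, and is $2+N\delta$ for $j=N$.

Let $q_i$ be mover $i$'s bid on good $i$, and put $q_0=q_{N+1}=0$. Then
$$p_j=h_j+q_j-q_{j+1},\qquad\text{where } h_0=3 \text{ and } h_j=2+j\delta \text{ for } j\ge1 .$$
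All prices lie in $[1,4]$.

At equilibrium all prices equal $P^*=2+3/(2(N+1))$. Indeed, the bids $q_i=\sum_{j\ge i}(P^*-h_j)$ achieve these prices, and they satisfy $0<q_i\le q_1=3-P^*<1$.

Start with $q_i=\delta/4$ for all $i$. An activation of mover $i$ adds $\ln(p_{i-1}/p_i)<2$ to its log-odds $y_i=\ln(q_i/(1-q_i))$. If $i\ge2$ and $q_{i-1},q_{i+1}\le\delta/4$, then
$$p_i-p_{i-1}=\delta+2q_i-q_{i-1}-q_{i+1}\ge\delta/2 .$$
In that case the activation lowers $y_i$ by at least $\delta/8$.

Let $t_1=0$, and let $t_i=2^{i-3}T$ for $i\ge2$. Activate mover $i$ at every step $t\le t_i$ and at every multiple of $T$. Activate the other buyers at every step.

We claim that $q_i\le\delta/4$ up to time $t_{i+1}$, for every $i$. We argue by induction on time. Mover 1 is not activated up to time $t_2=T/2$.

For $i\ge2$, the induction hypothesis shows that each step $t\le t_i$ lowers $y_i$ by at least $\delta/8$. The total decrease by time $t_i$ is at least $\delta t_i/8$. Between $t_i$ and $t_{i+1}=2t_i$, the mover is activated at most $2t_i/T$ times. These activations raise $y_i$ by at most $4t_i/T=\delta t_i/8$. This proves the claim.

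Up to time $t_{N+1}=2^{N-2}T\ge2^N$, we therefore have
$$P^*-p_N\ge\frac1{2(N+1)}-\frac\delta4\ge\frac1{4(N+1)} .$$
Since $P^*\le3$, the relative error is at least $1/(12(N+1))$. ∎

**Proof (Proposition 1).** Take three buyers with budget $1/3$ and equal values for two goods. Suppose that each has at least 90% of its budget on good 1, and that all copies are current.

Withhold all messages. Each buyer then computes a price of at least $0.6$ for good 1 and at most $0.4$ for good 2, whatever its own bids. A revision with step $\eta$ lowers its log-odds by at least $\eta\ln1.5$. The step sizes have infinite sum, so after finitely many revisions each buyer has at least 90% of its budget on good 2.

Now deliver all messages in order, and repeat with the goods exchanged. The true price of good 1 is at least $0.9$ infinitely often and at most $0.1$ infinitely often. ∎
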